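# Schwarzschild Black Holes in Strong Born-Infeld Magnetic Fields: Polar Collimation and Its Observational Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Schwarzschild black hole in an asymptotically uniform Born-Infeld (BI) test magnetic field, without expanding in the coupling $\beta=\sqrt a\,B_0$. A maximum principle shows that a regular field exists and is unique for every $\beta$. We bound its horizon profile from both sides, uniformly in $\beta$. At strong coupling the polar field exceeds its Maxwell value by a factor of order $\beta^4$, and the horizon flux by a factor of order $\beta^2$, with both coefficients fixed to within a factor of two. Away from the poles the horizon field saturates. The shortest closed meridional photon orbit has height of order $\beta^2M$ and width of order $\beta M$, so it becomes arbitrarily prolate. The equatorial width of the edge-on shadow decays as $M/\beta$, while some distant observers see a shadow whose height is at least of order $\beta M$.

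## I. Introduction

The Event Horizon Telescope images of M87* and Sgr A* [1, 2] have made light propagation near a horizon accessible to observation. Polarimetry of M87* also indicates that magnetic fields are dynamically important there [3].

The basic model of a magnetized black hole is Wald's asymptotically uniform Maxwell field [4]. A magnetic field can affect the image by curving spacetime [5]. In nonlinear electrodynamics it can also act directly on the photons [6, 7].

BI electrodynamics [8], which also arises in open string theory [9], is a natural setting for the second effect. Bokulić and Smolić [10] found the first-order BI correction to Wald's field on the Schwarzschild background, and He et al. [11] computed the resulting shadows. Chen, Guo, Mu and Wang [12] solved the full equation numerically and presented results for $aB_0^2=2$ and $8$. They found an enhanced polar field, prolate meridional photon orbits and elongated shadows. To our knowledge, it has remained unknown whether a regular solution persists at arbitrary coupling, whether these effects are bounded, and how they scale. We prove existence at all couplings and obtain the exact exponents for the horizon field, the horizon flux, the shortest meridional orbit and the equatorial shadow width.

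Our method uses the magnetic scalar potential, employed perturbatively in [10], and the relation between static BI fields and maximal spacelike hypersurfaces [13]. The gradient estimate follows the strategy of Cheng and Yau [14] and of Bartnik and Simon [15]. The exterior problem in flat space was solved by Hong and Yuan [16]. The new ingredients are a maximum principle adapted to the Schwarzschild geometry, and barriers that remain effective as $\beta\to\infty$.

Section II constructs the field and determines its horizon profile. Section III treats photon orbits and shadows, and Sec. IV concludes. We use geometrized units and set $M=1$ in derivations. The letters $c,C$ denote positive constants independent of $\beta$, and $A\asymp B$ means $cB\le A\le CB$.

## II. Born-Infeld Magnetic Field

As in [12], we take $\mathcal L=-\frac4a\big(1-\sqrt{1+aF/2}\big)$, with $F=F^{\mu\nu}F_{\mu\nu}$, on the fixed background

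$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-2/r .$$

We abbreviate

$$s=r-2,\quad R=r-1,\quad \Delta=rs,\qquad \beta=\sqrt aB_0,\quad \gamma=\sqrt{1+\beta^2},\quad v=\beta/\gamma .$$

For $\sqrt a\,A=u(r,\theta)\,d\varphi$, a static observer measures the field $b=\sqrt a\,B$ with components

$$b_{(r)}=\frac{u_\theta}{r^2\sin\theta},\qquad b_{(\theta)}=-\frac{\sqrt f\,u_r}{r\sin\theta}.$$

Subscripts without parentheses denote derivatives, and $u=0$ on the axis. We call a solution *admissible* if it is smooth for $r>2$, $u$ is even about the equator, $|b|$ is bounded, and $(b_{(r)},b_{(\theta)})\to\beta(\cos\theta,-\sin\theta)$ uniformly at infinity.

Let $W=\sqrt{1+|b|^2}$. The field equation is the integrability condition for a potential $\psi$,

$$\psi_r=\frac{u_\theta}{Wr^2\sin\theta},\qquad \psi_\theta=-\frac{fu_r}{W\sin\theta}. \tag{1}$$

Unless stated otherwise, gradients refer to the metric $k=dr^2+\Delta\,d\Omega^2$. Then

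$$b=W\nabla\psi,\qquad W=(1-|\nabla\psi|^2)^{-1/2},\qquad \operatorname{div}(f^{-1}W\nabla\psi)=0 . \tag{2}$$

Since $|\nabla\psi|<1$ and the spheres of $k$ shrink to a point as $r\to2$, $\psi$ is constant on the horizon. We set it to zero there, which makes $\psi$ odd about the equator. We also use the Weyl coordinates $\rho=\sqrt\Delta\sin\theta$ and $z=R\cos\theta$, in which

$$k=\frac{d\rho^2+dz^2}{1+e}+\rho^2d\varphi^2,\qquad e=\frac{\rho^2}{\Delta^2}.$$

Equation (2) is equivalent to $\mathcal E[\psi]=0$, where

$$\mathcal E[\chi]=\omega\Big(\chi_{rr}+\frac2r\chi_r+\frac{\nabla^2_{S^2}\chi}{\Delta}\Big)+\frac12\nabla\chi\cdot\nabla|\nabla\chi|^2,\qquad \omega=1-|\nabla\chi|^2 . \tag{3}$$

At an interior maximum of $\psi-\chi$ the two gradients agree, so $\omega>0$ and $\mathcal E[\chi]\ge0$. Hence a function with $\mathcal E[\chi]<0$ wherever $\omega>0$ is an *upper barrier*: it lies above $\psi$ in a bounded region if it does so on the boundary. Lower barriers have the opposite sign. Non-strict inequalities suffice if $\omega>0$ throughout [17, Ch. 10].

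### A. Existence and Uniqueness

**Theorem 1.** *For every $\beta>0$ there is exactly one admissible field. It is smooth up to the horizon, where it is radial. In the northern half-space $\psi$ is nondecreasing in $\beta$, and*

$$vs\cos\theta\le\psi\le vz,\qquad \psi_\theta\le0 . \tag{4}$$

*Barriers.* Let $\chi=v(r-r_0)\cos\theta$ with $r\ge r_0\ge2$. In the north, the bracket in Eq. (3) is nonnegative. Moreover,

$$|\nabla\chi|^2=v^2\Big[1-\Big(1-\frac{(r-r_0)^2}{\Delta}\Big)\sin^2\theta\Big]$$

increases with $r$ and decreases with $\theta$. Thus $\chi$ is a lower barrier. For $\chi=vz$ the bracket equals $-2v\cos\theta/\Delta$, and $|\nabla z|^2=1+e$ is nonincreasing in $z>0$. Thus $vz$ is an upper barrier.

*Maximum principle.* We claim that $r^2W$ has no interior local maximum. Put $w=\ln W$ and $\hat g=k-d\psi^2$, so that $\hat g^{ij}=k^{ij}+b^ib^j$. The operator $S^i{}_j=\nabla_jb^i=W\hat g^{il}\nabla_l\nabla_j\psi$ is self-adjoint for $\hat g$ and obeys

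$$Sb=\hat g^{-1}dw,\qquad \operatorname{tr}S=b\cdot\nabla\ln f=2b_{(r)}/\Delta .$$

We insert these relations in the identity $\operatorname{div}(Sb)=\operatorname{tr}S^2+b\cdot\nabla\operatorname{tr}S+\mathrm{Ric}(b,b)$. With $\mathrm{Ric}=2\,dr^2/\Delta^2$ and $\operatorname{Hess}r=(R/\Delta)(k-dr^2)$, the result is

$$\hat g^{ij}\nabla_i\nabla_jw-\frac{2w_r}{\Delta}+|dw|^2_{\hat g}=\operatorname{tr}S^2+\frac{(2-4R)b_{(r)}^2+2R|b_\perp|^2}{\Delta^2}, \tag{5}$$

where $b_\perp$ is the angular part of $b$.

At a local maximum of $r^2W$ we have $dw=-2dr/r$, hence $b\ne0$, and $\operatorname{Hess}w\le-2\operatorname{Hess}\ln r$. The left side of Eq. (5) is then at most

$$|dw|^2_{\hat g}+2b_{(r)}^2/r^2-2/r^2 .$$

For the right side, let $\hat b=b/|b|_{\hat g}$ and note that $|b|_{\hat g}=|b|/W<1$. The diagonal entry of $S$ along $\hat b$ is $S_0=-2b_{(r)}/(r|b|^2_{\hat g})$. Therefore

$$\operatorname{tr}S^2\ge|S\hat b|^2_{\hat g}+\tfrac12(\operatorname{tr}S-S_0)^2\ge|dw|^2_{\hat g}+2R^2b_{(r)}^2/\Delta^2 .$$

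The right side is thus at least $|dw|^2_{\hat g}+2b_{(r)}^2/r^2$, a contradiction.

*Existence.* Consider Eq. (2) on a shell $r_0\le r\le L$ with $2<r_0<3$ and $L$ large. Impose $\psi=0$ at $r_0$ and $\psi=vz$ at $L$. By comparison, a solution is unique, axisymmetric and odd, and in the north

$$v_L(r-r_0)\cos\theta\le\psi\le vz,\qquad v_L=v\,\frac{L-1}{L-r_0}<1 .$$

The two barriers agree at $r=L$, so $|\nabla\psi|\le v_L$ there. At $r=r_0$ we have $b_\perp=0$, so Eq. (2) gives $\partial_r(r^2b_{(r)})=0$ and $\partial_r(r^4W^2)=4r^3>0$. The maximum principle now shows that $r^2\max_\theta W$ increases with $r$.

This a priori bound makes Eq. (2) uniformly elliptic. The global $C^{1,\alpha}$ and Schauder estimates [17, Chs. 13 and 6], with the continuity method in $v$, then produce a smooth solution. Comparison shows that it increases with $v$ in the north. Comparison with its mirror images in planes through the origin gives $\psi_\theta\le0$.

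We next bound $W$ independently of the shell, at fixed $v$. For large $L$ we have $W<3\gamma/2$ at $r=L$. If $W$ reaches $2\gamma$, let $r_1$ be the largest radius where it does. Then $W\le2\gamma\max(1,r_1^2/r^2)$.

Suppose that $r_1\to\infty$ along a sequence of shells. The functions $\psi(r_1\mathbf x)/r_1$ solve uniformly elliptic equations for $1/2<|\mathbf x|<L/r_1$, and the barriers force them to converge uniformly to $vx_3$. The interior and boundary $C^{1,\alpha}$ estimates give $W\to\gamma$ on $|\mathbf x|=1$, contradicting the choice of $r_1$.

Thus $W$ is bounded, and a subsequence converges smoothly as $r_0\to2$ and $L\to\infty$. The limit satisfies Eq. (4), and the same rescaling shows that it is asymptotically uniform.

*Uniqueness.* Integrating $\psi_\theta$ from the equator shows that any admissible potential satisfies $\psi=(v+o(1))r\cos\theta$. The barriers with slopes slightly below and above $v$ then give the first pair of inequalities in Eq. (4). The difference of two admissible potentials is therefore bounded, and it solves a uniformly elliptic equation in divergence form. A bounded solution of such an equation outside a ball has a limit at infinity [18]. Oddness forces this limit to be zero, and the maximum principle makes the difference vanish.

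*Horizon regularity.* On the Euclidean Schwarzschild manifold, the form $\mathcal F=du\wedge d\varphi$ is bounded. It obeys $d\mathcal F=0=d(*\mathcal F/W)$ away from the horizon, and hence weakly across it, because the horizon has codimension two. We may modify the Lagrangian beyond $\sup|\mathcal F|$ so that it is uniformly convex and eventually quadratic.

For a smooth Lagrangian of this type, depending only on $|\mathcal F|$, the theorem of Uhlenbeck and Hamburger [19, 20] applies in flat space. It states that the mean square oscillation of a weak solution on concentric balls decays as a positive power of the ratio of their radii. Freezing the metric on a ball of radius $d$ changes our solution by $O(d^2)$ in mean square. Campanato iteration therefore gives Hölder continuity, and Schauder theory in Coulomb gauge gives smoothness. Invariance under Euclidean time rotations forces $b_{(\theta)}=0$ on the horizon. ∎

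### B. Horizon Field

We work in the northern hemisphere and write

$$\mu=v\cos\theta,\qquad \kappa=1-\mu,\qquad W_H=W(2,\theta),\qquad K=\int_0^\infty\frac{d\tau}{\sqrt{1+\tau^4}}=\frac{\Gamma(1/4)^2}{4\sqrt\pi}.$$

**Theorem 2.** *Uniformly in $\beta>0$ and $0\le\theta\le\pi/2$,*

$$W_H\asymp(1-v\cos\theta)^{-5/2}. \tag{6}$$

*As $\kappa\to0$,*

$$\frac1{4K^2}-o(1)\le\kappa^{5/2}W_H\le\frac{\sqrt2}{\pi^2}+o(1). \tag{7}$$

*For each $\theta>0$, the horizon field $\sqrt a\,B^{(r)}$ increases to a finite limit $b_\infty(\theta)$ as $\beta\to\infty$, and*

$$\lim_{\theta\to0}\theta^5\,b_\infty(\theta)=\sqrt2/K^2 . \tag{8}$$

Set $\delta=s-\psi$ and $q=s\kappa$. Equation (4) reads $q-\mu\le\delta\le q$. On the horizon,

$$W_H^{-2}=\delta_r(2-\delta_r),\qquad 0<\delta_r\le\kappa . \tag{9}$$

We will trap $\delta$ between barriers that vanish on the horizon with slopes of order $\kappa^5$.

*The operator.* Define

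$$\epsilon=\gamma^{-2},\qquad \sigma=\frac{v^2\sin^2\theta}{\kappa}=2-\kappa-\frac\epsilon\kappa,\qquad \nu=2-\kappa+\frac\epsilon\kappa .$$

Then $\epsilon\le2\kappa$, $0\le\sigma\le2$ and $2-\kappa\le\nu\le4$. For a trial function $\bar\delta(r,\kappa)$, let

$$(d_1,\dots,d_5)=\Big(\frac{\bar\delta_r}{\kappa},\ \frac{\bar\delta_\kappa}{s},\ \frac{r\bar\delta_{rr}}{\kappa},\ \bar\delta_{r\kappa},\ \frac{\kappa\bar\delta_{\kappa\kappa}}{s}\Big),\qquad y=1-\kappa d_1 .$$

Substitution in Eq. (3) gives $\mathcal E[s-\bar\delta]=\kappa P/r$, where

$$\begin{aligned}P={}&(2d_1-\kappa d_1^2-\sigma fd_2^2)(2y-\kappa d_3-\sigma d_5-2\mu d_2)-y^2d_3\\&+\sigma yd_2\Big(2d_4-\frac Rrd_2\Big)-\sigma fd_2^2(\mu d_2+\sigma d_5).\end{aligned} \tag{10}$$

Given the corresponding boundary inequalities, $P<0$ implies $\delta\ge\bar\delta$, and $P>0$ implies $\delta\le\bar\delta$. Note that $P$ is a polynomial in the $d_i$ with bounded coefficients, no constant term, and linear part exactly $4d_1-d_3$.

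If $\bar\delta$ depends only on $q$, put $n=\bar\delta'(q)$ and $p=1-n$. Then $(d_i)=(n,n,r\kappa n',n+qn',qn')$, and Eq. (10) reduces to

$$P=-r\kappa n'+pn(4p+\nu n)+\frac{\sigma n^2}{r}(3+2p-3\kappa n). \tag{11}$$

For $0\le n\le1$ the last term is nonnegative.

*The main barriers.* For $j=2$ or $4$, and $0<\tau\le\tau_0$, take

$$p(\tau)=1-n(\tau)=\big(1+\tau^4\exp(\zeta\tau)\big)^{-j/4},\qquad 0<|\zeta|<1/\tau_0 .$$

For $j=2$ and $\zeta=0$ this is the profile of the BI point charge [8]. Related elliptic integrals occur in Hoppe's membrane solutions [21]. For both values of $j$,

$$\tau n'=(1+\zeta\tau/4)\,pn(4p+jn). \tag{12}$$

Let $\lambda(\kappa)>0$ satisfy $\lambda\kappa\le\alpha$, and let the first two derivatives of $\ln\lambda$ with respect to $\ln\kappa$ be $O(\alpha)$. Define

$$\bar\delta=\kappa\int_2^rn(\lambda\kappa r')\,dr'=q-\frac1\lambda\int_{2\lambda\kappa}^{\tau}p,\qquad \tau=\lambda\kappa r . \tag{13}$$

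The function $n$ is increasing, and $|\tau n'|+|\tau^2n''|\le Cn$. Differentiation under the integral gives $d_1=n$ and $d_3=\tau n'$ exactly. Up to $O(\alpha n)$ it also gives

$$d_2=\frac{[rn]_2^r}{s},\qquad d_4=n+\tau n',\qquad d_5=\frac{[r\tau n']_2^r}{s}.$$

The two quotients differ from $n$ and $\tau n'$ by $O(n/r)$, and $1/r\le\alpha/\tau$. These errors enter only the nonlinear part of $P$. Comparing with Eq. (11) at $1/r=0$ and using Eq. (12), we obtain

$$P=-\frac{\zeta\tau}4\,pn(4p+jn)+(\nu-j)pn^2+O(\alpha n^2/\tau). \tag{14}$$

Since $n\le C\tau^2$, the first term dominates the error once $\alpha$ is small, for fixed $\tau_0$ and $\zeta$. On the horizon,

$$\bar\delta_r=\kappa\,n(2\lambda\kappa)=4j\lambda^4\kappa^5(1+o(1))\qquad(\lambda\kappa\to0). \tag{15}$$

*Upper bound on $W_H$.* Take $j=4$ and any positive $\lambda_0<\int_0^\infty d\tau/(1+\tau^4)=\pi/(2\sqrt2)$. Choose $\tau_0$ large, then $\zeta>0$ small, then $\alpha$ small, so that $\int_{2\alpha}^{\tau_0}p\ge\lambda_0$ and $P<0$. Set

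$$\lambda=\frac{\lambda_0}{1+2\kappa^\alpha/\alpha},$$

which meets the conditions on $\lambda$ for all $0<\kappa\le1$.

The region $\tau<\tau_0$ is bounded. On $\tau=\tau_0$ we have $\bar\delta\le q-1\le\delta$. On the equator and the horizon we have $\bar\delta\le q=\delta$. Hence

$$\delta\ge\bar\delta\qquad(\tau\le\tau_0). \tag{16}$$

Equations (9) and (15) give the upper bound in Eq. (6). Letting $\lambda_0\uparrow\pi/(2\sqrt2)$ gives the upper bound in Eq. (7).

We may also build the barrier with $v=1$. Then $\nu\le2$, so $j=2$ and any $\lambda_0<K$ are allowed. The function $s-\bar\delta$ lies above every potential with $v<1$. Indeed, it equals $s\ge\psi$ on the axis, it is at least $s\cos\theta\ge vz$ for large $r$, and the other boundaries are as before. Therefore

$$\limsup_{\theta\to0}\ \sup_\beta\ (1-\cos\theta)^{5/2}W_H\le\frac1{4K^2}. \tag{17}$$

*Lower bound, first step.* Fix $0<\eta<1/10$. We show that there are $\kappa_1,\alpha_1>0$ such that, for all small $\epsilon$,

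$$\delta\le q-(1-3\eta)Q(q)\quad\text{for }\kappa\le\kappa_1,\qquad Q(q)=1-(1+q)^{-\alpha_1}. \tag{18}$$

Given $\alpha_0>0$, choose a smooth function $\Theta(\kappa)$ with

$$\Theta=1-3\eta\ \text{ on }[0,\kappa_1],\qquad \Theta\le0\ \text{ on }[1-\eta,1],\qquad -(1-\eta)\le\Theta'\le0,\qquad |\kappa\Theta''|\le\alpha_0 .$$

This is possible for small $\kappa_1$, by letting $\Theta'$ fall slowly in $\ln\kappa$ from $0$ to $-(1-\eta)$ over $[\kappa_1,\eta]$. Take $\bar\delta=q-\Theta Q(q)$ with $\alpha_1<1/10$.

For $\kappa\le\kappa_1$, Eq. (11) applies with $p=\Theta Q'\le\alpha_1$. Since $r\kappa\le1+q$, it gives

$$P\ge p\,[-(1+\alpha_1)+(2-\kappa)(1-\alpha_1)]>0 .$$

For $\kappa_1\le\kappa\le1-\eta$, we use $Q/s\le\min(\alpha_1,1/r)$ and $Q'\le2\alpha_1/(\kappa_1r)$. They give

$$(d_i)=\big(1,\ 1+|\Theta'|Q/s,\ 0,\ 1,\ 0\big)+O\Big(\frac{\alpha_0+\alpha_1/\kappa_1}{r}\Big).$$

At $(1,1,0,1,0)$, Eq. (10) yields $P=3\mu\sigma/r$ and $\partial P/\partial d_2=-\mu\sigma(3-4/r)-2\mu\epsilon/\kappa$. By Taylor's theorem, with an absolute constant $C$,

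$$rP\ge3\eta\mu\sigma-C\Big(\alpha_0+\frac{\alpha_1+\epsilon}{\kappa_1}\Big).$$

Here $\mu\ge\eta$ and $\sigma\ge1-\epsilon/\kappa_1$. Thus $P>0$ if we first fix a small $\alpha_0$, then $\kappa_1$, and then take $\alpha_1$ and $\epsilon$ small.

Now use this barrier with a slope $v'$ slightly below $v$. The function $s-\bar\delta$ lies below $vs\cos\theta\le\psi$ on the horizon, wherever $\Theta\le0$, and at large $r$. Comparison, followed by $v'\uparrow v$, proves Eq. (18).

*Second step.* On $r\kappa=2\kappa_1$, Eq. (18) and the concavity of $Q$ give $\delta\le(1-c_1)q$ with $c_1>0$. In the region $r\kappa<2\kappa_1$, take

$$\bar\delta=nq,\qquad n=\Big[1+c_1\Big(\frac{2\kappa_1}{r\kappa}\Big)^{\alpha_2}\Big]^{-1},\qquad p=1-n .$$

The $d_i$ differ from their values for constant $n$ by $O(\alpha_2pn)$. For constant $n$, Eq. (11) gives $P\ge pn$. Hence $P>0$ for small $\alpha_2$, and comparison yields

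$$\delta\le C(r\kappa)^{\alpha_2}q\qquad(r\kappa\le2\kappa_1). \tag{19}$$

*Third step.* We return to Eq. (13), with $j=2$ and $\lambda_0=K/(1-4\eta)$. Choose $\tau_0$ so that $(1-3\eta)Q(\tau_0/2\lambda_0)\ge1-4\eta$. Then choose $\zeta<0$ so small that $\int_0^{\tau_0}p\le K$. Set

$$\lambda=\lambda_0(1+J\kappa^\alpha),$$

and consider the region $\tau<\tau_0$, $\kappa<\kappa_2$, where $\lambda(\kappa_2)\kappa_2=\alpha$. There $\nu-2\ge-\alpha$, so Eq. (14) gives $P>0$ for a small $\alpha\le\tau_0/4$ independent of $J$. As $J\to\infty$, we have $\kappa_2\to0$ and $\lambda(\kappa_2)\to\infty$. We take $J$ large and check the two boundaries off the horizon.

On $\kappa=\kappa_2$, the product $r\kappa\le\tau_0/\lambda(\kappa_2)$ is as small as we wish. Equation (19) then gives $\delta\le n(2\alpha)q\le\bar\delta$.

On $\tau=\tau_0$ we have $r\ge4$, so $q\ge\tau_0/(2\lambda)$. Equation (18) and the concavity of $Q$ give

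$$q-\delta\ge(1-3\eta)\frac{\lambda_0}{\lambda}\,Q\Big(\frac{\tau_0}{2\lambda_0}\Big)\ge\frac K\lambda\ge q-\bar\delta .$$

Thus $\delta\le\bar\delta$ in the region. Because $\epsilon\le2\kappa$, the assumption that $\epsilon$ is small holds automatically as $\kappa\to0$. Equations (9) and (15), followed by $\eta\to0$, give the lower bound in Eq. (7). When $\kappa$ is bounded away from zero, the lower bound in Eq. (6) follows from $W_H\ge1$.

Finally, monotonicity in $\beta$ and Eq. (6) show that $b_\infty$ exists. Equations (7) and (17) give Eq. (8). ∎

In Maxwell theory the polar field is $B_0$, and the flux $\Phi_H$ through one hemisphere of the horizon is $4\pi M^2B_0$. In BI theory,

$$\frac{\Phi_H}{4\pi M^2B_0}=\frac2{\beta v}\int_{1-v}^1\sqrt{W_H^2-1}\;d\kappa .$$

Since $1-v\sim1/(2\beta^2)$, Theorem 2 gives, as $\beta\to\infty$,

$$\frac{\sqrt2}{K^2}-o(1)\le\frac{B_{\rm pole}}{a^2B_0^5}\le\frac8{\pi^2}+o(1), \tag{20}$$

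$$\frac{2\sqrt2}{3K^2}-o(1)\le\frac{\Phi_H}{4\pi M^2aB_0^3}\le\frac{16}{3\pi^2}+o(1). \tag{21}$$

These intervals are approximately $[0.41,0.81]$ and $[0.27,0.54]$. The polar enhancement seen in [12] is therefore unbounded, and the polar field is quintic in the applied field. The flux is also collimated. By Eq. (6), all but a fraction $O(N^{-3})$ of it crosses the cap $\theta<N/\beta$.

## III. Observational Signatures

We now apply these estimates to closed photon orbits and then to the shadow.

### A. Light Ray

Photons follow null geodesics of the effective metric of [6, 12]. Up to a conformal factor, it is the Schwarzschild metric with spatial lengths transverse to $B$ multiplied by $W$. Light paths are therefore geodesics of the optical metric $dt^2=f^{-2}W^2(k-d\psi^2)$. On a meridional plane, Eq. (1) turns this into

$$dt^2=\frac{dr^2}{f^2}+\frac{r^2d\theta^2}{f}+\frac{du^2}{\rho^2}. \tag{22}$$

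The first two terms form the Schwarzschild optical metric. The last is the delay caused by crossing magnetic flux.

A loop encircling the black hole becomes arbitrarily long if it approaches the horizon or infinity. Hence a shortest such loop exists, and it is a closed photon orbit. Let $T$ be its period, and let $Z=\max|z|$ and $X=\max\rho$ along it.

**Theorem 3.** *For large $\beta$, every shortest closed meridional orbit encircling the black hole satisfies*

$$T\asymp\beta^2M,\qquad Z\asymp\beta^2M,\qquad X\asymp\beta M. \tag{23}$$

*Upper bound on $T$.* We construct a rectangle of optical length $O(\gamma^2)$. Introduce coordinates $\xi=(\xi',\xi_3)\in\mathbb R^3$ and a function $\phi$ by

$$\rho=\Lambda\gamma|\xi'|,\qquad z=\Lambda\gamma^2\xi_3,\qquad \psi=vz+\Lambda\phi(\xi).$$

Equation (4) gives $|\phi|\le1/\Lambda$. With flat derivatives in $\xi$ and $\mathcal W=W/\gamma$, Eq. (2) becomes

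$$\partial_3\big[f^{-1}\mathcal W(v+\epsilon\phi_3)\big]+\nabla'\cdot\big[f^{-1}\mathcal W\,\nabla'\phi\big]=0 .$$

Near the disk $\xi_3=1$, $|\xi'|\le4$, we have $f\to1$ and $\gamma^2e\to0$ smoothly as $\gamma\to\infty$. The expression for $\mathcal W$ tends to $(1-2\phi_3-|\nabla'\phi|^2)^{-1/2}$. The limiting equation is solved by $\phi=0$, and its linearization there is Laplace's equation.

We use Savin's theorem [22]. It concerns an equation that is elliptic for small gradients, is smooth and uniformly elliptic near zero, and is solved by zero. It states that a solution with sufficiently small supremum on a ball has small $C^2$ norm on the half ball, with thresholds depending only on the bounds for the equation.

For large $\gamma$, the implicit function theorem supplies exact solutions tending smoothly to zero on balls of radius $1/2$ centered on the disk. We subtract them and apply Savin's theorem. For a large fixed $\Lambda$ and all large $\gamma$, this gives $W\le2\gamma$ on the disk. The segments $z=\pm\Lambda\gamma^2$, $\rho\le4\Lambda\gamma$ therefore have optical length $O(\gamma^2)$.

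For the vertical sides, consider the solid torus $(|\xi'|-3)^2+\xi_3^2<4$ and the function

$$\chi=vz+7-2\big[(|\xi'|-3)^2+\xi_3^2\big].$$

By Eq. (4), $\chi<\psi$ on the boundary of the torus, while $\chi>\psi$ for $2\le|\xi'|\le4$, $|\xi_3|\le1$. Since $e\le\rho^{-2}$, for large $\Lambda$ we have $1-|\nabla\chi|^2\ge\epsilon/2$ and $|\chi_\rho|\le1/\gamma$. Testing Eq. (2) with $(\chi-\psi)_+$ gives

$$\int_{\chi>\psi}W\big(|\nabla(\psi-\chi)|^2+1-|\nabla\chi|^2\big)\frac{dV_k}{f}=\int_{\chi>\psi}\frac{dV_k}{fW}. \tag{24}$$

Now $W^{-2}\le2(1-\psi_z)$, so Eq. (4) gives $\int W^{-2}dz\le C$ on each vertical chord of the torus. By the Cauchy–Schwarz inequality, the right side of Eq. (24) is $O(\gamma^3)$. The integrand on the left is at least $cW|\psi_\rho|/\gamma$.

Averaging over $2\Lambda\gamma\le\rho\le4\Lambda\gamma$, we find a vertical segment $|z|\le\Lambda\gamma^2$ on which $\int W|\psi_\rho|\,dz\le C\gamma^2$. Since $|u_z|/\rho=W|\psi_\rho|/f$, its optical length is $O(\gamma^2)$. This segment and its mirror image complete the rectangle, so $T\le C\gamma^2$.

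*Flux bounds.* Equations (1) and (4) imply $u_r\ge0$. Together with Eq. (6), this gives

$$u(r,1/\gamma)\ge u(2,1/\gamma)\ge c\gamma^3 . \tag{25}$$

We also claim that

$$u\ge U(\rho)\equiv\int_0^\rho\frac{\beta x^2\,dx}{\sqrt{\beta^2+x^2}} . \tag{26}$$

With flat derivatives $\nabla_0$ in the $(\rho,z)$ plane, the field equation reads

$$\nabla_0\cdot\frac{\nabla_0u}{\sqrt{\rho^2/f^2+(1+e)|\nabla_0u|^2}}=0 .$$

For $u=U$, the vector field in this equation is $[(\beta^{-2}+\rho^{-2})f^{-2}+1+e]^{-1/2}\,\partial_\rho$. The bracket is nonincreasing in $\rho$, because $f_\rho\ge0$ and $e_\rho\le2\rho/\Delta^2\le2/\rho^3$. Thus $U$ is a subsolution.

It vanishes on the axis and the horizon, where $u\ge0$. If $\beta$ is replaced by any $\beta'<\beta$, it also lies below $u=\frac12(\beta+o(1))r^2\sin^2\theta$ at large $r$. Comparison and $\beta'\uparrow\beta$ prove Eq. (26).

*Shape of the orbit.* The orbit contains an arc that runs inside the cone $\theta\le1/\gamma$ from the axis to the surface of the cone. On this arc $\rho\le\min(X,2Z/\gamma)$. Equations (22) and (25) give

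$$T\ge\frac{c\gamma^3}{\min(X,\,2Z/\gamma)} .$$

With $T\le C\gamma^2$, this yields $X\ge c\gamma$ and $Z\ge c\gamma^2$. The optical metric dominates $dr^2+r^2d\theta^2$, so $Z\le T$. Finally, if $X\ge\beta$, Eq. (26) gives $T\ge U(X)/X\ge\beta X/5$, and hence $X\le C\gamma$. ∎

The aspect ratio $Z/X$ thus grows linearly in $\beta$. The orbit is forced far from the horizon because crossing the narrow polar flux tubes close to the black hole would take too long.

### B. Shadow

We define the shadow as the set of directions whose backward rays fall into the horizon. As in [12], the observer is static in the background metric, and the image coordinates are $r_o$ times the observation angles.

On the equatorial plane the field is normal to the plane, so $dt^2=W^2(dr^2/f^2+r^2d\varphi^2/f)$. A ray arriving from far away is captured exactly when $|L/E|<\ell_c$, where

$$\ell_c=\min_{r>2}\frac{rW(r,\pi/2)}{\sqrt f}.$$

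The minimum is attained at a circular photon orbit. The sine of the angle between the ray and the radial direction is $(L/E)\sqrt f/(rW)$. For an edge-on observer with $r_o\to\infty$, the half-width of the shadow along the equator is therefore $x_c=\ell_c/\gamma$.

**Theorem 4.** *(i) The product $\gamma x_c$ is nondecreasing in $\beta$ and has a finite limit $\ell_\infty\ge32M/(3\sqrt3)$. In particular, $x_c\sim\ell_\infty/\beta$.*

*(ii) Fix $\beta$ and let $D\to\infty$. Some observer on the ellipsoid $z^2+\gamma^2\rho^2=D^2$, at inclination $\theta_o$, sees a shadow of vertical extent at least*

$$(1-o(1))\,\frac{T}{\pi\gamma}\sqrt{\cos^2\theta_o+\gamma^2\sin^2\theta_o}. \tag{27}$$

*For large $\beta$ this is at least $c\beta M$.*

*Proof of (i).* On the equator $\psi=0$ and $|\nabla\psi|=|\psi_\theta|/\sqrt\Delta$. By Theorem 1, this quantity is nondecreasing in $\beta$ and at least $v\sqrt f$. Hence $\ell_c$ is nondecreasing, and its limit is at least $\min_r r^2/\sqrt{2s}=32/(3\sqrt3)$.

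It remains to bound $W$ at one fixed equatorial radius. Let $x=\pi/2-\theta$. Equation (16) gives $\psi\le(1-c_0)s$ for $s\le1$ and $0\le x\le1/2$, with $c_0>0$ independent of $\beta$. Take $\chi=sh(x)$ with $h=\tanh Jx$, on the wedge $0<s<1$, $0<h<1-c_0$. Wherever $\omega>0$,

$$\mathcal E[\chi]=-\frac{R\,hh'^2}{r^2}+\frac\omega r\,(2h-h'\tan x)\le\frac hr\Big(2-\frac{J^2c_0^2}{2}\Big),$$

which is negative for large $J$. On $s=1$ we have $\psi\le2x\le h$ for large $J$. On the other three sides $\psi\le\chi$ by construction. Thus $\psi\le\chi$ in the wedge, and $|\nabla\psi|\le J\sqrt f$ on its equatorial edge. At the radius where $J^2f=1/2$, this gives $W\le\sqrt2$ for every $\beta$. ∎

*Proof of (ii).* The argument is a version of Cauchy's mean-width formula, based on a Busemann function. We work on the universal cover of the meridional plane, with unwrapped angle $\vartheta$, optical distance $d$ and tortoise coordinate $r_*$. Let $P_r$ be the axis point $(r,\vartheta=0)$, and set

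$$\mathcal B(O)=\lim_{r\to2}\,[d(O,P_r)+r_*(r)] .$$

By Eq. (22) the limit is monotone, and $\mathcal B\ge r_*$. From every point there starts a limit of minimizing geodesics along which $\mathcal B$ decreases at unit rate. Such a ray falls into the horizon.

Put $\ell=T/2\pi$. Each passage between the two half-axes has length at least $T/2$, since together with its mirror image it encircles the black hole. Any path therefore has length at least $\ell|\vartheta_2-\vartheta_1|-T$. In a fixed neighborhood of the horizon we also have

$$dt\ge\ell\,|d\vartheta|+\sqrt{1-\ell^2f/r^2}\;|dr_*| ,$$

and the difference between the square root and $1$ is integrable in $r_*$. Splitting a path at its last entry into this neighborhood gives $\mathcal B\ge\ell|\vartheta|-\text{const}$ outside it.

Let $\mathcal C$ be the ellipse of observers. Its optical length is $|\mathcal C|=2\pi D(1+o(1))$. Along its lift $\mathcal B$ is Lipschitz, and almost everywhere its derivative is minus the cosine of the angle between $\mathcal C$ and a captured ray. The mean of this derivative is at least $(T-o(1))/|\mathcal C|$ over many positive turns, and at most $-(T-o(1))/|\mathcal C|$ over many negative turns. Some point of $\mathcal C$ therefore has two captured rays whose optical angle is at least $(1-o(1))T/(\pi D)$.

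After rescaling by $1/D$, the optical metric converges smoothly to $dz^2+\gamma^2d\rho^2$ away from the origin. In particular, $z^2+\gamma^2\rho^2$ is strictly convex along distant geodesics, so a ray that turns outward there escapes. Both captured rays must therefore become radial as $D\to\infty$.

A direction at background angle $\theta$ from the axis has optical angle $\arctan(\gamma\tan\theta)$. Differentiating this relation at $\theta_o$, and using $D^2\sim r_o^2(\cos^2\theta_o+\gamma^2\sin^2\theta_o)$, gives Eq. (27). The last assertion follows from Theorem 3. ∎

In the Maxwell limit $T=6\sqrt3\,\pi M$, and Eq. (27) reproduces the Schwarzschild shadow diameter exactly.

## IV. Conclusion

We have shown that the asymptotically uniform BI magnetic field around a Schwarzschild black hole exists, is unique and is regular at every coupling. On the horizon, $\sqrt{1+aB^2}$ is uniformly comparable to $(1-v|\cos\theta|)^{-5/2}$. At strong coupling the polar field therefore grows as $a^2B_0^5$ and the flux as $aB_0^3M^2$. Off the poles, the horizon field approaches a limit independent of $B_0$.

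These results turn the trends found numerically in [12] into scaling laws. The shortest meridional photon orbit has an aspect ratio of order $\sqrt a\,B_0$. The equatorial width of the edge-on shadow is inversely proportional to the same quantity, while the shadow's height grows at least linearly in it for some distant observers.

We have bracketed the coefficients in Eqs. (20) and (21) but have not computed them, and we have not determined the height of the shadow for an exactly edge-on observer. As in [10–12], backreaction is neglected. At fixed $\beta$ the stress tensor is proportional to $B_0^2$, so this approximation is consistent on any bounded region for sufficiently small $B_0M$. Rotation and backreaction are natural next steps.
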